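# Relative braid symmetries on all weight spaces: Howe and Schur duality for every Satake diagram of type AIII

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Zhang showed that the relative braid group action on one weight space of the quasi-split iHowe duality is the Hecke algebra action of iSchur duality. We compute this action on every weight space, for every Satake diagram of type AIII (black nodes allowed), with an arbitrary second Hecke parameter. We deduce an $R$- and $K$-matrix description of the action for any pair of such diagrams. We also obtain Schur dualities in which the relative braid group acts through Ariki–Koike algebras of arbitrarily high level. Finally, we identify the action with the monodromy of a Casimir connection, which answers a question of Bodish and Motorin in type AIII.

## 1. Introduction

Satake diagrams of type AIII (including AIV) correspond to the symmetric pairs $(\mathfrak{gl}_{2n+b},\mathfrak{gl}_{n+b}\oplus\mathfrak{gl}_n)$ with $n\ge1$ and $b\ge0$. They are quasi-split exactly when $b\le 1$.

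**Previous results.** The iSchur duality with the type B Hecke algebra is due to Bao–Wang [BW]. It was extended to two parameters in [BWW] and to all $b$ by Shen–Wang [SW]. Luo–Xu [LX] proved an iHowe duality for the four pairs of quasi-split diagrams. Wang–Zhang defined relative braid symmetries $\mathbf T_i$ on modules over the ambient quantum group [WZ1]. In quasi-split type they also defined them on modules over the iquantum group itself [WZ2].

Zhang [Z] works with equal Hecke parameters and with two diagrams that both have $b=0$ or both have $b=1$. He proves the following.

- The weight space $\bar\rho=(0;1,\dots,1)$ of the Howe bimodule is a tensor space, and the $\mathbf T_i$ act on it as Hecke generators (Theorems A, B).
- The $\bar\rho$ weight spaces of the irreducible constituents are irreducible Hecke modules (Theorem C).
- When both diagrams have $b=0$, the $\mathbf T_i$ are proportional to $R$- and $K$-matrices (Theorem D).

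The later papers [QW, LW] on Howe duality and webs of type AIII also treat quasi-split diagrams.

In type A, Toledano Laredo [TL] used the analogue of Theorem D to compute the monodromy of the Casimir connection. Bodish–Kalmykov [BoK] defined such a connection for split symmetric pairs, and Bodish–Motorin [BM] computed its monodromy for $\mathfrak{so}_m\subset\mathfrak{sl}_m$. They ask in [BM, §1.2] whether there is such a connection for quasi-split or more general pairs.

**New results.** All of the following hold for every $b$ and for Hecke parameters $(q^s,q)$ with $s\in\mathbb C$.

1. Theorem 1 shows that $\mathbf T_i$ commutes with the Hecke algebra on tensor space, and computes it on every weight space by a single Hecke basis element. In particular, $\mathbf T_i$ acts on the irreducible constituents over the iquantum group, also when $b\ge2$.
2. Theorem 2 extends Zhang's Theorems A, B and D to all weights and all pairs of diagrams, with exact scalars. In general $\mathbf T_0$ is a *tensor* $K$-matrix. This part is new already for $b=1$.
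3. Theorem 3 extends Theorem C to all weights $(c;1,\dots,1)$, where Ariki–Koike algebras replace the type B Hecke algebra.
4. Theorem 4 gives a Casimir connection for every pair of type AIII and proves that its monodromy is the relative braid group action.

Theorem 4 is proved for a formal deformation parameter. We make no claim about other types.

## 2. Definitions and statements

### 2.1. The iquantum group

Fix $s\in\mathbb C$ and put
$$\mathbb A=\mathbb C[[h]],\quad \mathbb F=\mathbb C((h)),\quad q=e^{-\pi\mathrm ih},\quad p=q^s,\quad \zeta=\mathrm i\,q^{-1/2}.$$
Thus $\zeta^2=-q^{-1}$. For $s\notin\mathbb Q$ the elements $p,q$ are algebraically independent, so generic parameters are included. The case of [Z] is $s=1$.

Let $N=2n+b$ and $U=U_q(\mathfrak{gl}_N)$ over $\mathbb F$. Its generators are $E_j,F_j,D_j^{\pm1}$. We put $K_j=D_jD_{j+1}^{-1}$ and use
$$\Delta E_j=E_j\otimes1+K_j\otimes E_j,\qquad \Delta F_j=F_j\otimes K_j^{-1}+1\otimes F_j.$$
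The vector representation $V$ has an ordered basis of *letters* $e_1<\dots<e_N$, with $F_je_j=e_{j+1}$ and $E_je_{j+1}=e_j$.

For $1\le i\le n$, call $v_i=e_{n+b+i}$ *positive* and $v_{-i}=e_{n+1-i}$ *negative*. The other $b$ letters are *black*. They span the vector representation $V_\bullet$ of the Levi subalgebra $U_\bullet=U_q(\mathfrak{gl}_b)$. Let $w_\bullet$ be the longest permutation of the black letters. Nodes $j$ with $n<j<n+b$ are black, the other nodes are white, and $\tau j=N-j$.

Let $T_j$ be Lusztig's operator $T'_{j,-1}$. The right coideal subalgebra $U^\imath\subset U$ (see [Ko, SW]) is generated by $U_\bullet$, the elements $d_i^{\pm1}=(D_{n+1-i}D_{n+b+i})^{\pm1}$, and
$$B_j=F_j+\varsigma_jT_{w_\bullet}^{-1}(E_{\tau j})K_j^{-1}+\kappa_jK_j^{-1}\qquad(j\text{ white}).$$
Here $\varsigma_j=1$ and $\kappa_j=0$, with the following exceptions:

- if $b=0$, then $\varsigma_n=q^{-1}$ and $\kappa_n=[s]:=(p-p^{-1})/(q-q^{-1})$;
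- if $b\ge1$, then $\varsigma_n=p$ and $\varsigma_{n+b}=(-1)^{b-1}q^bp^{-1}$.

### 2.2. The symmetries

Put $I_0=\{n,\dots,n+b\}$ and $I_i=\{n-i,n+b+i\}$ for $1\le i<n$. Let $r_0\in S_N$ exchange $v_1$ and $v_{-1}$. For $i\ge1$, let $r_i$ exchange $v_{\pm i}$ and $v_{\pm(i+1)}$.

We use the existence and uniqueness of the rank one quasi $K$-matrix ([AV, §7], in the form of [WZ1, Theorem 3.16]). It is the unique series $\Upsilon_i$ in the $E_j$, $j\in I_i$, that has constant term $1$, commutes with $U_\bullet$ and all $d_k$, and satisfies
$$B_j\Upsilon_i=\Upsilon_iB_j^\circ,\qquad B_j^\circ:=F_j+\varsigma_{\tau j}K_jT_{w_\bullet}(E_{\tau j})+\kappa_jK_j\qquad(j\in I_i\text{ white}).\tag{1}$$

Let $t_j$ act on vectors of weight $\mu$ as $\zeta^{(\alpha_j,\mu)}T_j$. The $t_j$ are the conjugates of the $T_j$ by a single torus element, so $t_w$ is defined for $w\in S_N$. Following [WZ1, §10], define on finite-dimensional $U$-modules
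$$\mathbf T_i=\Upsilon_i\,t_{r_i}\qquad(0\le i<n).\tag{2}$$
Section 5.3 compares this normalization with that of [Z].

### 2.3. Tensor space

Let $\mathbb T=V^{\otimes d}$, with its basis of *words* $f=f_1\otimes\dots\otimes f_d$. The Weyl group $W$ of type $B_d$ acts on words on the right. For $k\ge1$, its generator $\bar\sigma_k$ exchanges places $k$ and $k+1$. The generator $\bar\sigma_0$ acts in the first place by $v_i\leftrightarrow v_{-i}$ and fixes black letters.

The Hecke algebra $H=H_d$ has generators $\sigma_0,\dots,\sigma_{d-1}$, subject to the type B braid relations and
$$(\sigma_0-p^{-1})(\sigma_0+p)=0,\qquad(\sigma_k-q^{-1})(\sigma_k+q)=0\quad(k\ge1).$$
It acts on $\mathbb T$ as in [SW], written here in the conventions of [Z]:
$$f\sigma_k=\begin{cases}f\bar\sigma_k&f_k<f_{k+1},\\ q^{-1}f&f_k=f_{k+1},\\ f\bar\sigma_k+(q^{-1}-q)f&f_k>f_{k+1},\end{cases}\qquad
f\sigma_0=\begin{cases}f\bar\sigma_0&f_1\text{ positive},\\ p^{-1}f&f_1\text{ black},\\ f\bar\sigma_0+(p^{-1}-p)f&f_1\text{ negative}.\end{cases}\tag{3}$$

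An *iweight* is a composition $\mathbf a=(a_0;a_1,\dots,a_n)$ of $d$ into nonnegative parts, with $a_0=0$ if $b=0$. Let $\mathbb T_{\mathbf a}$ be the subspace on which $d_i=q^{a_i}$ for $1\le i\le n$. Put
$$v^{\mathbf a}=v_1^{\otimes a_1}\otimes\dots\otimes v_n^{\otimes a_n}.$$
For $i\ge1$ the reflection $r_i$ exchanges $a_i$ and $a_{i+1}$, while $r_0\mathbf a=\mathbf a$.

Divide the $d$ places into consecutive blocks $0,\dots,n$ of sizes $a_0,\dots,a_n$. For $i\ge1$, let $w_{i,\mathbf a}\in W$ exchange blocks $i$ and $i+1$, preserving the order within each. Let $w_{0,\mathbf a}$ reverse and negate block $1$. Put
$$m_i(\mathbf a)=a_i+a_{i+1}\quad(i\ge1),\qquad m_0(\mathbf a)=2a_0+(b+1)a_1.$$

**Theorem 1.** *On $\mathbb T$, each $\mathbf T_i$ commutes with $H$ and lies in the image of $U^\imath$. It is the unique $H$-linear operator such that*
$$\mathbf T_i(u\otimes v^{r_i\mathbf a})=\zeta^{m_i(\mathbf a)}\,(u\otimes v^{\mathbf a})\,\sigma_{w_{i,\mathbf a}}\tag{4}$$
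*for all $\mathbf a$ and all $u\in V_\bullet^{\otimes a_0}$.*

For a bipartition $\lambda=(\lambda^+,\lambda^-)$ of $d$, let $\mathcal S^\lambda$ be the irreducible $H$-module, labelled as in §3. By Theorem 1, the $\mathbf T_i$ act on the left and right $U^\imath$-modules
$$L(\lambda)=\operatorname{Hom}_H(\mathcal S^\lambda,\mathbb T),\qquad\widetilde L(\lambda)=\operatorname{Hom}_H(\mathbb T,\mathcal S^\lambda).$$

### 2.4. Howe and Schur dualities

Take any second pair $(n',b')$, with the same $s$, and mark its objects by primes. The *Howe bimodule* is the $(U'^\imath,U^\imath)$-bimodule
$$\mathcal V=\operatorname{Hom}_H(\mathbb T,\mathbb T').$$
Let $\mathrm{Sym}^a\subset V'^{\otimes a}$ be the subspace on which $\sigma_k=q^{-1}$ for all $k\ge1$. Put $P_c=\operatorname{Hom}_{H_c}(V_\bullet^{\otimes c},V'^{\otimes c})$. Let $\check R$ be the braiding of polynomial $U'$-modules with $\check R_{V',V'}=\sigma_1$.

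We show in §5.1 that there is a unique $U'^\imath$-endomorphism $\mathcal K_a$ of $\mathrm{Sym}^a$ sending $v_{n'}^{\otimes a}$ to $v_{-n'}^{\otimes a}$. It is the normalized $K$-matrix of $\mathrm{Sym}^a$.

**Theorem 2.** *The actions of $U'^\imath$ and $U^\imath$ on $\mathcal V$ generate each other's centralizers. For every iweight $\mathbf a$ there is an isomorphism of $(U'^\imath,U_\bullet)$-bimodules*
$$\mathcal V_{\mathbf a}\cong P_{a_0}\otimes\mathrm{Sym}^{a_1}\otimes\dots\otimes\mathrm{Sym}^{a_n},\qquad\varphi\mapsto\big(u\mapsto\varphi(u\otimes v^{\mathbf a})\big).$$
*Under these isomorphisms,*
$$\mathbf T_i=\zeta^{m_i(\mathbf a)}\,\check R_{\mathrm{Sym}^{a_i},\mathrm{Sym}^{a_{i+1}}}\qquad(i\ge1),$$
$$\mathbf T_0=\zeta^{m_0(\mathbf a)}\,\check R_{\mathrm{Sym}^{a_1},V'^{\otimes a_0}}\circ(\mathcal K_{a_1}\otimes1)\circ\check R_{V'^{\otimes a_0},\mathrm{Sym}^{a_1}}.$$
*In particular, for $d=n$ we have $\mathcal V_{\bar\rho}\cong V'^{\otimes n}$. On this space $\zeta^{-b-1}\mathbf T_0=\sigma_0$, and $-q\mathbf T_i=\sigma_i$ for $i\ge1$.*

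For a partition $\nu$ with at most $b$ rows, let $V_\bullet(\nu)$ be the irreducible $U_\bullet$-module of highest weight $\nu$. Write $\operatorname{ct}(\square)$ for the content of a box.

**Theorem 3.** *Let $d=c+n$ and $\mathbf a=(c;1,\dots,1)$. Fix $\nu\vdash c$ with at most $b$ rows. Let $\mathcal S^{\lambda/\nu}$ be the multiplicity space of $V_\bullet(\nu)^*$ in $\widetilde L(\lambda)_{\mathbf a}$.*

1. *On this space, $X=\zeta^{-2c-b-1}\mathbf T_0$ and the $-q\mathbf T_i$, $i\geq 1$, satisfy the relations of the Ariki–Koike algebra with cyclotomic relation*
$$(X+p)\prod_{\square\text{ addable to }\nu}\big(X-p^{-1}q^{-2\operatorname{ct}(\square)}\big)=0.$$
2. *The space $\mathcal S^{\lambda/\nu}$ is nonzero exactly when $\nu\subset\lambda^+$. It is then the seminormal representation of skew shape $(\lambda^+/\nu,\lambda^-)$. These representations of the relative braid group are absolutely irreducible and pairwise non-isomorphic. For $c=0$ this gives $\widetilde L(\lambda)_{\bar\rho}\cong\mathcal S^\lambda$.*
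3. *The multiplicity space of $V_\bullet(\nu)^*$ in $\mathcal V_{\mathbf a}$ is $L'(\nu,\varnothing)\otimes V'^{\otimes n}$. On it, $U'^\imath$ and the $\mathbf T_i$ generate each other's centralizers.*

### 2.5. The Casimir connection

Put $j^*=j$ if the letter $e_j$ is black, and $j^*=N+1-j$ otherwise. Let $G^\theta\cong GL_{n+b}\times GL_n$ be the centralizer in $GL_N(\mathbb C)$ of the involution $e_j\mapsto e_{j^*}$. Its Lie algebra $\mathfrak k$ is spanned by the elements $x_{jk}=\mathsf E_{jk}+\mathsf E_{j^*k^*}$, where the $\mathsf E_{jk}$ are matrix units.

We work on $\{z\in\mathbb C^n:z_i\ne0,\ z_i\ne\pm z_j\text{ for }i\neq j\}$. Put
$$(\hat z_1,\dots,\hat z_N)=(-z_n,\dots,-z_1,0,\dots,0,z_1,\dots,z_n).$$
Let $\eta_{jk}=\mathrm d\log(\hat z_j-\hat z_k)$, with $\eta_{jk}=0$ when the difference vanishes identically. Define
$$\nabla=\mathrm d-h\Omega,\qquad\Omega=\frac14\sum_{j,k}x_{jk}x_{kj}\,\eta_{jk}+\Big(s-\frac b2\Big)\sum_{j>n+b}x_{jj^*}\,\mathrm d\log\hat z_j.\tag{5}$$

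Let $g_i\in G^\theta$ be the reduction of $t_{r_i}|_V$ modulo $h$. Explicitly, $g_0v_{\pm1}=\mathrm i^{b+1}v_{\mp1}$ and $g_0=-1$ on $V_\bullet$. For $i\ge1$, $g_i$ exchanges $v_{\pm i}$ and $v_{\pm(i+1)}$ and multiplies them by $\mathrm i$. All other letters are fixed. The $g_i$ satisfy the type B braid relations.

Let $\gamma_i$ be the following path from $z^0=(1,\dots,n)$ to $r_iz^0$, with $0\le t\le1$ and the other coordinates constant:
$$\gamma_0:\ z_1=e^{\pi\mathrm it};\qquad\gamma_i:\ z_i=i+\tfrac12-\tfrac12e^{\pi\mathrm it},\quad z_{i+1}=i+\tfrac12+\tfrac12e^{\pi\mathrm it}.$$
The monodromy operators are $M_i=g_i\circ(\text{parallel transport of }\nabla\text{ along }\gamma_i)$.

Let $L_0(\lambda)$ be the polynomial $G^\theta$-module of highest weight $(\lambda^+,\lambda^-)$. A subscript $\mathbb A$ denotes the $\mathbb A$-span of the standard basis.

**Theorem 4.** *The connection $\nabla$ is flat and equivariant under the $g_i$. There are an algebra isomorphism $\rho:H_{\mathbb A}\to\mathbb AW$ and an automorphism $\Phi$ of $\mathbb T_{\mathbb A}$, both equal to the identity modulo $h$, such that*
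$$\Phi(x\sigma)=\Phi(x)\rho(\sigma)\quad(\sigma\in H_{\mathbb A}),\qquad\Phi\mathbf T_i\Phi^{-1}=M_i\quad(0\le i<n).$$
*Hence the relative braid group action on $L(\lambda)$ is equivalent to the monodromy of $\nabla$ on $L_0(\lambda)\otimes\mathbb F$.*

Twisting by a power of the determinant of $GL_N$ changes neither $\mathbf T_i$ nor $M_i$. Theorem 4 therefore covers all irreducible rational $G^\theta$-modules.

## 3. Preliminaries on tensor space

Since $\mathbb CW$ is semisimple, its formal deformation $H_{\mathbb A}$ is isomorphic to $\mathbb AW$ by a map that is the identity modulo $h$. In particular $H$ is split semisimple.

The Jucys–Murphy elements $J_k=\sigma_{k-1}\cdots\sigma_1\sigma_0\sigma_1\cdots\sigma_{k-1}$ commute, and $J_1\cdots J_d$ is central. We use the seminormal form [AK]. The module $\mathcal S^\lambda$ has a basis indexed by the standard bitableaux of shape $\lambda$, with the following properties.

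- $J_k$ acts by $p^{-1}q^{-2\operatorname{ct}(\square)}$ if $k$ lies in the box $\square$ of $\lambda^+$, and by $-pq^{-2\operatorname{ct}(\square)}$ if it lies in the box $\square$ of $\lambda^-$.
- If exchanging $k$ and $k+1$ turns one standard bitableau into another, the corresponding matrix entry of $\sigma_k$ is nonzero.
- At $h=0$ the module specializes to the irreducible $W$-module labelled by $\lambda$.

The next lemma is the duality of [SW]. We include a proof for our coefficients.

**Lemma 5.** *The image of $U^\imath$ in $\operatorname{End}\mathbb T$ is $\operatorname{End}_H\mathbb T$.*

*Proof.* The $\sigma_k$ with $k\ge1$ commute with $U$ by [J]. Since $U^\imath$ is a right coideal, it suffices to check commutation with $\sigma_0$ on $V$. This is clear for $U_\bullet$ and the $d_i$. For $i\ge1$, $B_{n+b+i}$ sends $v_{\pm i}$ to $v_{\pm(i+1)}$, and $B_{n-i}$ sends them back. Both kill the other letters.

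If $b=0$, then $B_n=\sigma_0+q[s]$ on $\langle v_{\pm1}\rangle$, and $B_n=[s]$ on the other letters. If $b\ge1$, the nonzero values of the two remaining generators are
$$B_nv_{-1}=e_{n+1},\qquad B_nv_1=pe_{n+1},\qquad B_{n+b}e_{n+b}=v_1+p^{-1}v_{-1}.$$
All these operators commute with $\sigma_0$.

Now consider the $B_j$, the black $E_j,F_j$, and the elements $(d_i-1)/(q-1)$ and $(D_j-1)/(q-1)$ with $e_j$ black. They preserve $\mathbb T_{\mathbb A}$. Up to additive constants, they reduce to the standard Lie generators of $\mathfrak k$. By classical Schur–Weyl duality, their reductions generate $\operatorname{End}_W(\mathbb T_{\mathbb A}/h)$. This algebra is the reduction of $\operatorname{End}_{H_{\mathbb A}}\mathbb T_{\mathbb A}$, because $H_{\mathbb A}\cong\mathbb AW$. Nakayama's lemma finishes the proof. ∎

Let $W_{\mathbf a}$ be the parabolic subgroup $W(B_{a_0})\times S_{a_1}\times\dots\times S_{a_n}$, and let $H_{\mathbf a}$ be its Hecke algebra. The subspace $Y_{\mathbf a}=V_\bullet^{\otimes a_0}\otimes v^{\mathbf a}$ is $H_{\mathbf a}$-stable.

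**Lemma 6.** *The map $Y_{\mathbf a}\otimes_{H_{\mathbf a}}H\to\mathbb T_{\mathbf a}$ is an isomorphism, also over $\mathbb A$.*

*Proof.* If $f\bar\sigma_k\ne f$, then $f\bar\sigma_k=f\sigma_k^{\pm1}$ by (3). Every word of $\mathbb T_{\mathbf a}$ is in the $W$-orbit of a word of $Y_{\mathbf a}$, so the map is onto. Both sides are free of rank $\dim(Y_{\mathbf a})\,2^{d-a_0}d!/\prod_ia_i!$. ∎

Let $X_{k,l}\in H$ be the basis element for the permutation that exchanges the first $k$ places with the next $l$. Its length is $kl$. Put
$$\Pi_a=(\sigma_0\sigma_1\cdots\sigma_{a-1})\cdots(\sigma_0\sigma_1)\sigma_0.$$
Counting inversions shows that $w_{0,\mathbf a}$ has length $2a_0a_1+\binom{a_1+1}2$. Hence
$$\sigma_{w_{0,\mathbf a}}=X_{a_0,a_1}\Pi_{a_1}X_{a_1,a_0}.\tag{6}$$
When this product is applied to $u\otimes v^{\mathbf a}$, every factor falls under the first case of (3). The same holds for a reduced word of $w_{i,\mathbf a}$ with $i\ge1$. Thus
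$$(u\otimes v^{\mathbf a})\sigma_{w_{i,\mathbf a}}=(u\otimes v^{\mathbf a})w_{i,\mathbf a}\qquad(0\le i<n).\tag{7}$$

## 4. Proof of Theorem 1

Uniqueness follows from Lemma 6. By Lemma 5, it remains to prove $H$-linearity and (4).

### 4.1. Lusztig's operators on ordered words

We need two facts about $U_q(\mathfrak{sl}_2)$, from [Lu, 5.2.2, 5.3.4]. First, if $\eta$ is a highest weight vector of weight $m$, then
$$t(F^{(k)}\eta)=\zeta^mq^{-k(m-k)}F^{(m-k)}\eta.\tag{8}$$
Second, on a tensor product,
$$t=\Theta\circ(t\otimes t).\tag{9}$$
Here $\Theta=1+\sum_{k>0}c_kF^k\otimes E^k$ is the quasi $R$-matrix, which satisfies $\Delta(x)\Theta=\Theta\bar\Delta(x)$.

Since $E^{(k)}F^{(m)}\eta=F^{(m-k)}\eta$, formula (8) shows that $t$ is unchanged by the Chevalley twist $E\leftrightarrow F$, $K\leftrightarrow K^{-1}$.

**Lemma 7.** *Let $w\in S_N$, and let $f$ be a word containing each $e_j$ exactly $\mu_j$ times. Suppose that for every inversion $j<k$ of $w$, all letters $e_j$ precede all letters $e_k$. Then*
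$$t_wf=\zeta^{\sum(\mu_j+\mu_k)}\,w(f),$$
*where the sum is over the inversions of $w$, and $w(f)$ is obtained by renaming letters.*

*Proof.* For a simple reflection, the other letters span trivial modules. So we may assume $f=e_j^{\otimes k}\otimes e_{j+1}^{\otimes l}$. By (8), $t\otimes t$ sends this to $\zeta^{k+l}e_{j+1}^{\otimes k}\otimes e_j^{\otimes l}$. The operator $\Theta$ fixes this vector, because $F$ kills its first factor. The general case follows by induction along a reduced word. ∎

### 4.2. The case $i\ge1$

Put $j=n+b+i$. The triples $(F_{\tau j},E_{\tau j},K_{\tau j}^{-1})$ and $(E_j,F_j,K_j)$ give commuting actions of $U_q(\mathfrak{sl}_2)$. Regard them as the first and second tensor factors. Then
$$\Delta F=B_j,\quad\Delta E=B_{\tau j},\quad\Delta K=K_jK_{\tau j}^{-1},\quad\bar\Delta F=B_j^\circ,\quad\bar\Delta E=B_{\tau j}^\circ.$$
Uniqueness in (1) gives $\Upsilon_i=\Theta=1+\sum_{k>0}c_kE_{\tau j}^kE_j^k$.

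By (9), $\mathbf T_i$ is the operator $t$ of the subalgebra generated by $B_{\tau j}$, $B_j$ and $(K_jK_{\tau j}^{-1})^{\pm1}$, as in [WZ2, §4]. This subalgebra lies in $U^\imath$, so $\mathbf T_i$ commutes with $H$.

Lemma 7 gives
$$t_{r_i}(u\otimes v^{r_i\mathbf a})=\zeta^{m_i(\mathbf a)}(u\otimes v^{\mathbf a})w_{i,\mathbf a}.$$
This vector involves no negative letters. Hence $E_{\tau j}$ kills it and $\Upsilon_i$ fixes it. Now (7) gives (4).

### 4.3. The case $i=0$

Split $\mathbb T$ according to the set of places occupied by letters $v_{\pm k}$ with $k\ge2$. The operator $\mathbf T_0$ acts only in the other places, as the rank one operator. On each summand, $\sigma_0$ acts either in the first of those other places or in a place that $\mathbf T_0$ does not touch. The $\sigma_k$ with $k\ge1$ commute with $\mathbf T_0$ because they commute with $U$. So we may assume $n=1$.

Write $\Upsilon=\Upsilon_0$ and $t=t_{r_0}$. The *degree* of a word is the number of letters $v_{-1}$ minus the number of letters $v_1$. The weight components of an operator commuting with $d_1$ and $U_\bullet$ have weights in $\mathbb Z(\epsilon_1-\epsilon_N)$. In particular $\Upsilon-1$ strictly raises degree.

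We will identify $\Upsilon$ with the unipotent factor of $J_1\cdots J_d$. The comparison is suggested by the coproduct formula for the universal $K$-matrix [BK], but does not use that formula.

**Step 1. A $U^\imath$-endomorphism $A$ of $\mathbb T$ that does not lower degree is a $U$-endomorphism.**

Write $A=\sum_{k\ge0}A_k$, with $A_k$ of weight $k(\epsilon_1-\epsilon_N)$. Let $A_k$ be the first nonzero component. Each $B_j$ is $F_j$ plus terms of higher degree, and the black $F_j$ lie in $U^\imath$. So $A_k$ commutes with every $F_j$.

Thus $A_k$ is a lowest weight vector of the finite-dimensional adjoint module $\operatorname{End}\mathbb T$, and its weight is antidominant. This forces $k=0$, and $A_0$ is $U$-invariant. The same argument applied to $A-A_0$ shows that $A=A_0$.

**Step 2. There is an invertible operator $C_1$, preserving $\mathfrak{gl}_N$-weights, such that $\Upsilon tC_1$ commutes with $U^\imath$.**

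This is the construction of the $K$-matrix in [BK]. We verify it for our parameters. Let $w_{\max}=r_0w_\bullet=w_\bullet r_0$ be the longest element of $S_N$, and let $\vartheta$ be conjugation by $T_{w_{\max}}T_{w_\bullet}$. The two factors commute, and
$$T_{w_{\max}}(E_j)=-K_{\tau j}^{-1}F_{\tau j},\qquad T_{w_{\max}}(F_j)=-E_{\tau j}K_{\tau j}.$$
For white $j$, put $\beta_j=-r_0\alpha_j=w_\bullet\alpha_{\tau j}$. For white $j$ and black $k$ we obtain
$$\vartheta(B_j)=-T_{w_\bullet}(E_{\tau j})K_{\beta_j}-\varsigma_jK_j^{-1}F_jK_{\beta_j}+\kappa_jK_j,$$
$$\vartheta(E_k)=K_kE_kK_k,\qquad\vartheta(F_k)=K_k^{-1}F_kK_k^{-1}.$$

Put $Q(\mu)=\frac12(\mu,\mu+r_0\mu)$. Choose a character $\chi$ of the weight lattice with $\chi(\alpha_k)=1$ for black $k$ and $\chi(\alpha_j)=-\varsigma_jq^{2-Q(\alpha_j)}$ for white $j$. Let $\xi$ act on weight $\mu$ by $\chi(\mu)q^{-Q(\mu)}$.

On vectors of weight $\mu$, conjugation by $\xi$ multiplies an operator of weight $\beta$ by
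$$\chi(\beta)\,q^{-(\mu,\beta+r_0\beta)-Q(\beta)}.$$
Apply this with $\beta=\pm\alpha_k$, $-\alpha_j$ and $\beta_j$, using
$$\chi(\beta_j)=\chi(\alpha_{\tau j}),\qquad Q(\beta_j)=Q(\alpha_j)=Q(\alpha_{\tau j}),\qquad2-2Q(\alpha_j)=(\alpha_j,\beta_j).$$
We find that $\operatorname{Ad}(\xi)\circ\vartheta$ fixes $U_\bullet$ and $d_1$, and sends $B_j$ to $B_j^\circ$. By (1), the operator $\Upsilon\xi T_{w_{\max}}T_{w_\bullet}$ commutes with $U^\imath$. It has the required form, since both $t$ and $\xi T_{w_{\max}}T_{w_\bullet}$ send weight $\mu$ to $r_0\mu$.

**Step 3. The Hecke operator.**

Let $Z$ be the action of $J_1\cdots J_d$. It commutes with both $H$ and $U^\imath$. Let $u$ be a black word of length $c$, and let $c+a=d$.

Apply $J_{c+k}$ to $u\otimes v_{-1}^{\otimes(k-1)}\otimes v_1^{\otimes(a-k+1)}$. By (3), it moves the first $v_1$ to the front, negates it and moves it back, with total coefficient $q^{-(k-1)}$. Therefore
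$$Z(u\otimes v_1^{\otimes a})=q^{-\binom a2}(uJ_1\cdots J_c)\otimes v_{-1}^{\otimes a}.$$
Since $J_1\cdots J_c$ is central in $H_c$, Lemma 6 gives an $H$-linear automorphism $C_2$ of $\mathbb T$ with
$$C_2(u\otimes v_1^{\otimes a})=\zeta^{-m_0(c;a)}q^{-\binom a2}(uJ_1\cdots J_c)\otimes v_1^{\otimes a}.$$

By Schur–Jimbo duality [J], $C_2$ agrees on $Y_{(c;a)}$ with an element of $U_\bullet$. This element may be taken of weight zero, because $C_2$ preserves weights there. By $H$-linearity the two agree on all of $\mathbb T_{(c;a)}$. Hence $C_2$ preserves $\mathfrak{gl}_N$-weights.

The operator $\mathbf S=ZC_2^{-1}$ is $H$-linear and satisfies
$$\mathbf S(u\otimes v_1^{\otimes a})=\zeta^{m_0(c;a)}\,u\otimes v_{-1}^{\otimes a}.$$
By (7), it remains to prove $\mathbf S=\Upsilon t$.

**Step 4. The operator $\mathbf St^{-1}-1$ strictly raises degree.**

Both $\mathbf S$ and $t$ commute with the $\sigma_j$ for $j\ge1$, and these preserve degree. So it suffices to compare $\mathbf S$ and $t$ on the words
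$$y=v_{-1}^{\otimes k}\otimes u\otimes v_1^{\otimes l}=(u\otimes v_1^{\otimes(k+l)})X_{c,k}\Pi_k.$$
Put $m=m_0(c;k+l)$. Lemma 7 and Step 3 give
$$ty=\zeta^m\,v_1^{\otimes k}\otimes u\otimes v_{-1}^{\otimes l},\qquad\mathbf Sy=\zeta^m(u\otimes v_{-1}^{\otimes(k+l)})X_{c,k}\Pi_k.$$

Expand the last product by (3). In each term, each generator either changes the word, with coefficient $1$, or leaves it unchanged. Letters $v_1$ can appear only in the first $k$ places, so each resulting word has at most $k$ of them.

To obtain exactly $k$, the first $k$ places must be non-black after $X_{c,k}$. This forces all $ck$ factors of $X_{c,k}$ to change the word. Next, each of the $\binom{k+1}2$ factors of $\Pi_k$ raises the sum of the positions of the letters $v_1$ by at most one. That sum must reach $\binom{k+1}2$, so all these factors change the word too. The unique such term is $ty$. All other terms have fewer letters $v_1$, hence higher degree.

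**Step 5. Conclusion.**

Put $\Upsilon'=\mathbf St^{-1}$, so that $Z=\Upsilon'tC_2$. The operator
$$(\Upsilon tC_1)Z^{-1}=\Upsilon D\,\Upsilon'^{-1},\qquad D=tC_1C_2^{-1}t^{-1},$$
commutes with $U^\imath$. It does not lower degree, and its degree zero part is $D$. By Step 1 it equals $D$, and $D$ commutes with $U$. Hence $D\Upsilon'=\Upsilon D=D\Upsilon$. Thus $\Upsilon'=\Upsilon$ and $\mathbf S=\mathbf T_0$. ∎

## 5. The dualities

For any right $H$-module $M$, Lemma 6 gives
$$\operatorname{Hom}_H(\mathbb T,M)_{\mathbf a}=\operatorname{Hom}_{H_{\mathbf a}}(Y_{\mathbf a},M).\tag{10}$$
For $\varphi$ in this space, Theorem 1 gives
$$(\varphi\mathbf T_i)(u\otimes v^{r_i\mathbf a})=\zeta^{m_i(\mathbf a)}\,\varphi(u\otimes v^{\mathbf a})\,\sigma_{w_{i,\mathbf a}}.\tag{11}$$

### 5.1. Proof of Theorem 2

The double centralizer property is a formal consequence of Lemma 5. By that lemma, the nonzero $L(\lambda)$ are absolutely irreducible and pairwise non-isomorphic. The same holds for the $\widetilde L(\lambda)$ and the $L'(\lambda)$. Since $H$ is split semisimple,
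$$\mathcal V=\bigoplus_\lambda L'(\lambda)\otimes\widetilde L(\lambda).\tag{12}$$

As an $H_{\mathbf a}$-module, $\mathbb T'$ is the outer tensor product of the $V'^{\otimes a_i}$. So (10) gives the stated description of $\mathcal V_{\mathbf a}$.

Let $x\in\mathrm{Sym}^a$. By Lemma 6, some $H_a$-endomorphism of $V'^{\otimes a}$ sends $v_{n'}^{\otimes a}$ to $x$. By Lemma 5, the vector $v_{n'}^{\otimes a}$ therefore generates $\mathrm{Sym}^a$ over $U'^\imath$. The operator $\Pi_a$ commutes with $U'^\imath$ and sends this vector to $v_{-n'}^{\otimes a}$. Hence $\mathcal K_a$ exists, is unique, and equals $\Pi_a|_{\mathrm{Sym}^a}$. A universal $K$-matrix also commutes with $U'^\imath$ and sends the lowest weight line to the highest weight line, so it is proportional to $\mathcal K_a$.

By the hexagon identities, $\check R_{V'^{\otimes k},V'^{\otimes l}}$ is the action of $X_{k,l}$. The formulas for the $\mathbf T_i$ now follow from (11), (6) and the naturality of $\check R$. ∎

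### 5.2. Proof of Theorem 3

On $V_\bullet^{\otimes c}$ we have $\sigma_0=p^{-1}$. So Schur–Jimbo duality gives
$$V_\bullet^{\otimes c}=\bigoplus_\nu V_\bullet(\nu)\otimes\mathcal S^{(\nu,\varnothing)}.$$
By (10), $\mathcal S^{\lambda/\nu}=\operatorname{Hom}_{H_c}(\mathcal S^{(\nu,\varnothing)},\mathcal S^\lambda)$. This space has a seminormal basis indexed by the standard fillings of $(\lambda^+/\nu,\lambda^-)$ by $c+1,\dots,d$.

By (11), $X$ acts as $J_{c+1}$, and $-q\mathbf T_i$ acts as $\sigma_{c+i}$. These elements satisfy the type B braid relations, and the $\sigma_{c+i}$ satisfy the Hecke relation. The entry $c+1$ occupies an addable box of $(\nu,\varnothing)$, which gives the cyclotomic relation. This proves part 1.

For part 2 we use the standard argument for skew shapes [R]. The algebra generated by these operators contains $J_{c+1},\dots,J_d$. Distinct addable boxes of a bipartition give distinct eigenvalues, because $q$ is not a root of unity and $p\equiv q\equiv1\pmod h$. The joint eigenvalues therefore determine the filling, and with it $\lambda$.

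It follows that submodules are spanned by basis vectors, and that different $\lambda$ give non-isomorphic modules. Any two standard fillings of a skew shape are connected, through standard fillings, by exchanges of consecutive entries. The corresponding matrix entries are nonzero, so the module is absolutely irreducible.

By Theorem 2 and (12), the multiplicity space in part 3 is
$$L'(\nu,\varnothing)\otimes V'^{\otimes n}=\bigoplus_\lambda L'(\lambda)\otimes\mathcal S^{\lambda/\nu}.$$
Part 3 follows from part 2 and the density theorem. ∎

### 5.3. Comparison with Zhang's setting

Let $s=1$ and $b=b'\le1$. Then $U^\imath$ and the action (3) are those of [Z].

The degree $d$ part of the quantum coordinate ring is the tensor product of $\mathbb T'$ and $\mathbb T^*$ over the type A Hecke algebra. The right ideals $\mathcal I,\mathcal J$ of [Z, §§3.1, 4.1] impose exactly the further relation $x\sigma_0\otimes y=x\otimes\sigma_0y$. So the bimodule of [LX, Z] is $\mathbb T'\otimes_H\mathbb T^*$, which is isomorphic to $\mathcal V$ by semisimplicity.

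The operators of [Z] are the series of [WZ2] for (2), rescaled on each iweight space. For $b=0$, the series obtained at $s=0$ is used in [Z] at $s=1$. This again changes only a scalar on each iweight space. Indeed, for $n=1$ the element $B_n$ acts on $L((k),(l))$ by $[x]$, where $x=s+k-l$. By §4.3, $\mathbf T_0$ acts there by
$$\zeta^{k+l}q^{\binom{k+l}2}Z=\mathrm i^{k+l}(-1)^lq^{(s^2-x^2)/2}.$$
The ratio of the values at $x+2$ and at $x$ is $-q^{-2x-2}$, independently of $s$. Thus Theorems 2 and 3 contain Theorems A–D of [Z], up to these normalizations.

## 6. Proof of Theorem 4

We realize $\nabla$ as a restriction of Cherednik's connection to strata of the type $B_d$ arrangement. We then compare monodromies using asymptotic base points, in the manner of Drinfeld. All limits are taken coefficientwise in $h$.

### 6.1. Cherednik's connection

The group $W$ acts on $\mathbb C^d$ on the right by signed permutations of places. The positive roots are $y_l$ and $y_l\pm y_k$ for $k<l$. The fundamental chamber is $\mathcal C=\{0<y_1<\dots<y_d\}$.

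Let $\bar\sigma_\alpha$ be the reflection in $\alpha$. Put $c_\alpha=s$ for $\alpha=y_l$ and $c_\alpha=1$ otherwise, and set
$$\omega=\sum_{\alpha>0}c_\alpha\bar\sigma_\alpha\,\mathrm d\log\alpha.$$
Let $P(\Gamma)\in\mathbb AW$ be the transport of the equation $\mathrm dG=h\omega G$ along a path $\Gamma$. Then $P(\Gamma w)=w^{-1}P(\Gamma)w$.

Call a path from $\mathcal C$ to $\mathcal Cw$ *positive* if it satisfies two conditions:

- each positive root that is negative on $\mathcal Cw$ has positive imaginary part on the interior of the path;
- every other positive root has positive real part throughout.

These conditions are convex. A generic real segment, pushed in the direction $\mathrm i\mathcal C$, satisfies them and crosses the separating walls one at a time. So every positive path represents the positive braid lift of $w$.

We use the following theorem ([Ch]; [BMR, §4]). *The connection $\mathrm d-h\omega$ is flat. For a base point $y^0\in\mathcal C$, the assignment*
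$$\rho(\sigma_w)=wP(\Gamma),\qquad\Gamma\text{ a positive path from }y^0\text{ to }y^0w,$$
*defines an algebra homomorphism $H_{\mathbb A}\to\mathbb AW$.* This homomorphism is the identity modulo $h$, hence an isomorphism. The same theorem applies to each $W_{\mathbf a}$.

### 6.2. Restriction to a stratum

Let $y_{\mathbf a}(z)\in\mathbb C^d$ have entries $0$ in block $0$ and $z_i$ in block $i$. Let $\omega_{\mathbf a}$ be the pullback under $y_{\mathbf a}$ of those terms of $\omega$ with $\bar\sigma_\alpha\notin W_{\mathbf a}$. The group $W_{\mathbf a}$ fixes $y_{\mathbf a}(z)$ and permutes these terms, so it commutes with $\omega_{\mathbf a}$. Put
$$\psi_{\mathbf a}=\frac12\sum_{1\le i<j\le n}(a_i+a_j)\,\mathrm d\log(z_j^2-z_i^2)+\frac12\sum_{i=1}^n\big(2a_0+(b+1)a_i\big)\,\mathrm d\log z_i.$$

**Lemma 8.** *For $x\in Y_{\mathbf a}$ we have $\Omega x=x(\omega_{\mathbf a}+\psi_{\mathbf a})$.*

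*Proof.* Since $\eta_{jk}=\eta_{j^*k^*}$, the first sum in (5) equals
$$\tfrac12\sum_{j,k}\eta_{jk}(\mathsf E_{jk}\mathsf E_{kj}+\mathsf E_{jk}\mathsf E_{k^*j^*}).$$
Apply it to a word $f\in Y_{\mathbf a}$ and put $y=y_{\mathbf a}(z)$. Terms whose logarithm has an identically zero argument are omitted throughout.

The terms in which the two matrix units act in different places $l'<l$ give
$$\sum_\pm f\bar\sigma_{y_l\pm y_{l'}}\,\mathrm d\log(y_l\pm y_{l'}).$$

Now suppose both units act in place $l$. The first product gives the scalar $\frac12\sum_k\eta_{jk}$, where $f_l=e_j$. Summing over $l$ gives $\psi_{\mathbf a}$. The second product vanishes unless $k=k^*$, and it gives $\frac b2f\bar\sigma_{y_l}\,\mathrm d\log y_l$. The second sum in (5) changes this coefficient from $b/2$ to $s$. ∎

Let $\delta_{\mathbf a}\in\mathbb R^d$ have entries $(1,\dots,a_0)$ in block $0$ and $(1-a_i,3-a_i,\dots,a_i-1)$ in block $i\ge1$. The form $\omega_{\mathbf a}$ is the limit, as $\varepsilon\to0$, of the pullback of $\omega$ under $z\mapsto y_{\mathbf a}(z)+\varepsilon\delta_{\mathbf a}$. Hence $\omega_{\mathbf a}\wedge\omega_{\mathbf a}=0$.

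The form $\Omega$ is closed and commutes with $W$, and the $Y_{\mathbf a}$ generate $\mathbb T$ under $W$. So Lemma 8 shows that $\nabla$ is flat on $\mathbb T$. Equivariance is immediate from (5), since each $g_i$ is a monomial matrix in $G^\theta$.

Fix $i$, and write $\mathbf a'=r_i\mathbf a$, $w=w_{i,\mathbf a'}$ and $m=m_i(\mathbf a)$. Let $\Psi_{\mathbf a}$ be the value at $z^0$ of the expression defining $\psi_{\mathbf a}$, with $\mathrm d\log$ replaced by $\log|\cdot|$.

Along $\gamma_i$, exactly one positive root makes a half-turn, and the others stay in the right half-plane. Therefore
$$\int_{\gamma_i}\psi_{\mathbf a}=\Psi_{\mathbf a'}-\Psi_{\mathbf a}+\frac{\pi\mathrm im}2.$$
We also have $g_i(u\otimes v^{\mathbf a})=\mathrm i^m(u\otimes v^{\mathbf a'})w$. Let $P_{\mathbf a}(\gamma_i)\in\mathbb AW$ be the transport for $\omega_{\mathbf a}$. Since $\mathrm ie^{\pi\mathrm ih/2}=\zeta$, Lemma 8 gives
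$$M_i(u\otimes v^{\mathbf a})=\zeta^me^{h(\Psi_{\mathbf a'}-\Psi_{\mathbf a})}\,(u\otimes v^{\mathbf a'})\,wP_{\mathbf a}(\gamma_i).\tag{13}$$

### 6.3. Moving the base point to the stratum

For small $\varepsilon>0$, the point $y^\varepsilon_{\mathbf a}=y_{\mathbf a}(z^0)+\varepsilon\delta_{\mathbf a}$ lies in $\mathcal C$. Let $G_{\mathbf a}(\varepsilon)$ be the transport from $y^0$ to this point inside $\mathcal C$. Put
$$R_{\mathbf a}=\sum_{\bar\sigma_\alpha\in W_{\mathbf a}}c_\alpha\bar\sigma_\alpha.$$
This element is central in $\mathbb CW_{\mathbf a}$. Along the ray $\varepsilon\mapsto y_{\mathbf a}^\varepsilon$, we have $\omega=(R_{\mathbf a}/\varepsilon+O(1))\,\mathrm d\varepsilon$. Powers of $\log\varepsilon$ are integrable at $0$, so the limit
$$G_{\mathbf a}=\lim_{\varepsilon\to0}\varepsilon^{-hR_{\mathbf a}}G_{\mathbf a}(\varepsilon)\in1+h\mathbb AW$$
exists. Let $\rho_{\mathbf a}:H_{\mathbf a,\mathbb A}\to\mathbb AW_{\mathbf a}$ be the monodromy isomorphism for $W_{\mathbf a}$ with base point $\delta_{\mathbf a}$.

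**Lemma 9.** *With the notation above,*
$$G_{\mathbf a'}\,\rho(\sigma_w)=wP_{\mathbf a}(\gamma_i)\,G_{\mathbf a},\tag{14}$$
$$G_{\mathbf a}\,\rho(\sigma)=\rho_{\mathbf a}(\sigma)\,G_{\mathbf a}\qquad(\sigma\in H_{\mathbf a,\mathbb A}).\tag{15}$$

*Proof.* We have $\delta_{\mathbf a'}w=\delta_{\mathbf a}$. So the path $\Gamma^\varepsilon=y_{\mathbf a}(\gamma_i)+\varepsilon\delta_{\mathbf a}$ runs from $y^\varepsilon_{\mathbf a}$ to $y^\varepsilon_{\mathbf a'}w$.

Along this path, each root that changes sign equals $e^{\pi\mathrm it}$ or $2e^{\pi\mathrm it}$ plus a real constant. All other positive roots have positive real part. Thus $\Gamma^\varepsilon$ is positive, and
$$\rho(\sigma_w)=G_{\mathbf a'}(\varepsilon)^{-1}\,wP(\Gamma^\varepsilon)\,G_{\mathbf a}(\varepsilon).$$

The roots of $W_{\mathbf a}$ are constant on $\Gamma^\varepsilon$, so $P(\Gamma^\varepsilon)=P_{\mathbf a}(\gamma_i)+O(\varepsilon)$. Moreover $R_{\mathbf a'}w=wR_{\mathbf a}$, and $R_{\mathbf a}$ commutes with $P_{\mathbf a}(\gamma_i)$. Hence
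$$\varepsilon^{-hR_{\mathbf a'}}\,wP(\Gamma^\varepsilon)\,\varepsilon^{hR_{\mathbf a}}\longrightarrow wP_{\mathbf a}(\gamma_i).$$
This proves (14).

For (15), let $\sigma_k$ be a generator of $H_{\mathbf a}$. Let $\delta(t)$ be a positive path from $\delta_{\mathbf a}$ to $\delta_{\mathbf a}\bar\sigma_k$ for the arrangement of $W_{\mathbf a}$. For small $\varepsilon$, the path $y_{\mathbf a}(z^0)+\varepsilon\delta(t)$ is positive for $W$. Its transport is $\bar\sigma_k\rho_{\mathbf a}(\sigma_k)+O(\varepsilon)$. The leading term lies in $\mathbb AW_{\mathbf a}$, so it commutes with $R_{\mathbf a}$. The same limit now gives (15). ∎

### 6.4. The intertwiner

The restriction of $\rho_{\mathbf a}$ to $H_{c,\mathbb A}$, where $c=a_0$, depends only on $c$. Consider two actions of $H_{c,\mathbb A}$ on $V_{\bullet,\mathbb A}^{\otimes c}$: the action (3) and the action through $\rho_{\mathbf a}$. They agree modulo $h$. Since $H_{c,\mathbb A}$ is isomorphic to the group algebra of a finite group, averaging the identity map gives an intertwiner $\phi_c\equiv1\pmod h$ from the first action to the second.

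Let $\sigma_k$ be a generator in a symmetric group factor of $H_{\mathbf a}$. Then $\rho_{\mathbf a}(\sigma_k)$ acts on $v^{\mathbf a}$ by a scalar. This scalar is $1$ modulo $h$ and satisfies the quadratic relation, so it equals $q^{-1}$.

Define
$$\Phi(u\otimes v^{\mathbf a})=e^{h\Psi_{\mathbf a}}\,(\phi_{a_0}(u)\otimes v^{\mathbf a})\,G_{\mathbf a}.$$
By (15), we have $\Phi(x\sigma)=\Phi(x)\rho(\sigma)$ for $x\in Y_{\mathbf a,\mathbb A}$ and $\sigma\in H_{\mathbf a,\mathbb A}$. By Lemma 6, $\Phi$ extends to $\mathbb T_{\mathbb A}$ with this property for all $\sigma\in H_{\mathbb A}$. It is the identity modulo $h$, so it is invertible.

Using (4), (14) and (13) in turn,
$$\begin{aligned}\Phi\mathbf T_i(u\otimes v^{\mathbf a})&=\zeta^me^{h\Psi_{\mathbf a'}}(\phi_{a_0}(u)\otimes v^{\mathbf a'})\,G_{\mathbf a'}\rho(\sigma_w)\\&=\zeta^me^{h\Psi_{\mathbf a'}}(\phi_{a_0}(u)\otimes v^{\mathbf a'})\,wP_{\mathbf a}(\gamma_i)G_{\mathbf a}\\&=M_i\Phi(u\otimes v^{\mathbf a}).\end{aligned}$$
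The operator $\mathbf T_i$ commutes with $H$, and $M_i$ commutes with $W$. Hence $\Phi\mathbf T_i=M_i\Phi$ on all of $\mathbb T_{\mathbb A}$.

Finally, $\rho$ is the identity modulo $h$, so it matches $\mathcal S^\lambda$ with the irreducible $W$-module labelled by $\lambda$. By classical Schur–Weyl duality, the multiplicity space of that module is $L_0(\lambda)$. So $\Phi$ induces an isomorphism $L(\lambda)\to L_0(\lambda)\otimes\mathbb F$ that carries each $\mathbf T_i$ to $M_i$. ∎
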